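\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\ve{\varepsilon}
\newcommand\s{\sigma}
\newcommand\vD{\varDelta}
\newcommand\vL{\varLambda}
\newcommand\Om{\Omega}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\BF{\mathbf F}
\newcommand\Bp{\mathbf p}
\newcommand\Bs{\mathbf s}
\newcommand\Bt{\mathbf t}
\newcommand\CG{\mathcal G}
\newcommand\Fsl{\mathfrak{sl}}
\newcommand\ap{\alpha_{\Bp}}
\newcommand\iv{^{-1}}
\newcommand\we{\wedge}
\newcommand\ol{\overline}
\newcommand\rp{\rangle}
\newcommand\inv{\operatorname{inv}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\pr{\operatorname{pr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newcommand\rem[1]{\par\medskip\noindent\textbf{Remark #1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
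\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[The range of the product formula]
{The exact range of the product formula\\ for the canonical bases of the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vD^{\pm}_{\la\mu}(q)$ be the coefficients of Uglov's canonical bases of the
level $l$ Fock space of $U_q(\widehat{\Fsl}_n)$ with multi-charge $\Bs$. Shoji and
Wada showed that, when $\Bs$ is sufficiently dominant, certain of these polynomials
are products of polynomials of smaller level. We determine exactly for which
multi-charges this product formula holds. For $l$-partitions of size $N\ge n$ the
answer is a system of inequalities on the differences $s_b-s_c$. For sizes at most
$N<n$ it is the acyclicity of certain graphs. For an arbitrary multi-charge, we prove
the formula for all pairs that satisfy a condition on the abacus, and we prove a
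product formula for the bar-involution which needs no hypothesis at all.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Fix integers $n\ge2$ and $l\ge1$, and write $\Pi^l$ for the set of $l$-partitions.
To a multi-charge $\Bs=(s_1,\dots,s_l)\in\ZZ^l$ is attached the $q$-deformed Fock
space $\BF_q[\Bs]$, a $U_q(\widehat{\Fsl}_n)$-module with standard basis
$\{|\la,\Bs\rp\mid\la\in\Pi^l\}$. Uglov [U1] introduced a bar-involution on this
space and two bar-invariant bases
\[
\CG^{\pm}(\la,\Bs)=\sum_{\mu\in\Pi^l}\vD^{\pm}_{\la\mu}(q)\,|\mu,\Bs\rp .
\]
For every $\Bs$, the integers $\vD^+_{\la\mu}(1)$ are decomposition numbers of the
category $\mathcal O$ of a cyclotomic rational Cherednik algebra ([RSVV], [Lo], [We]).

Let $\Bp=(I_1,\dots,I_g)$ be a decomposition of $\{1,\dots,l\}$ into non-empty
subsets, called parts. Keeping only the components in $I_i$, we obtain from $\la$ and
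$\Bs$ a multi-partition $\la^{[i]}$ and a multi-charge $\Bs^{[i]}$ of level $|I_i|$.
Put $\ap(\la)=(|\la^{[1]}|,\dots,|\la^{[g]}|)$. By the \emph{product formula} we mean
the identity
\begin{equation*}\tag{*}
\vD^{\pm}_{\la\mu}(q)=\prod_{i=1}^g\vD^{\pm}_{\la^{[i]}\mu^{[i]}}(q)
\qquad\text{for a pair with }\ap(\la)=\ap(\mu).
\end{equation*}
Shoji and Wada [SW, Th.~2.9] proved (*) when the parts are consecutive intervals and
$s_b-s_{b+1}>|\la|+M$ for all $b$, with $M>2n$. Their motivation was the analogous
formula for cyclotomic $v$-Schur algebras (see [Wa]).

Further sufficient conditions have been found since. Iijima [I] showed that an empty
component may be deleted if its charge is large enough, or small enough, compared with
the others. Bowman and Speyer [BS1] factored the graded decomposition numbers of
diagrammatic Cherednik algebras whenever $\la$ and $\mu$ admit a common diagonal cut.
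In characteristic zero these numbers include the $\vD^+_{\la\mu}(q)$, by [We]. If the
charges of different parts are far apart, a cut separates the parts, so that case of
(*) can be approached through [BS1]. These results do not say when (*) fails, and the
cut theorem says nothing about pairs without a cut.

In this paper we find the exact range of (*). Our main result (Theorem 2.2) is as
follows. Let $N\ge n$ and choose either sign. Then (*) holds for all pairs of size $N$
\emph{if and only if} the parts can be numbered so that
\begin{equation*}\tag{**}
s_b-s_c\ge\begin{cases}N&\text{ if }b<c,\\ N-n&\text{ if }b>c\end{cases}
\qquad\text{for all }b\in I_i,\ c\in I_{i'},\ i<i'.
\end{equation*}
If $s_1>\dots>s_l$ and the parts are intervals, (**) says that $s_b-s_{b+1}\ge N$ at
the $g-1$ boundaries between parts. So the margin $M$ and the conditions inside the
parts can be dropped from [SW], and the remaining bound cannot be lowered. Theorem 2.4
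gives a necessary and sufficient condition for sizes at most $N$ when $N<n$.

We also obtain formulas for an \emph{arbitrary} multi-charge. We attach to $\la$ a
number $\inv(\la)\ge0$, read off from the abacus one runner at a time. Theorem 2.6
states that if $\inv(\la)=0$ and $\ap(\la)=\ap(\mu)$, then
\begin{equation*}\tag{***}
\vD^+_{\la\mu}(q)=q^{\inv(\mu)}\prod_{i=1}^g\vD^+_{\la^{[i]}\mu^{[i]}}(q),
\end{equation*}
and that (*) holds with both signs if also $\inv(\mu)=0$. No common cut is required.
Finally, with no hypothesis, the matrix of the bar-involution has a block Gauss
decomposition whose middle factor is a product of matrices of smaller level
(Theorem 2.9).

Two ideas are taken from earlier work. The reordering of wedges according to their
components comes from [SW]. The use of the level-rank dual action to compare different
multi-charges comes from Yvonne [Y], who compared entire weight spaces. Here we follow
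individual basis vectors through weight spaces whose matrices do change.

The paper is arranged as follows. Section 1 recalls the Fock space. In Section 2 we
state the theorems, and prove those on the canonical bases assuming the Gauss
decomposition and two propositions. The Gauss decomposition is established in
Section 3, and the two propositions in Section 4.

\section{The Fock space and its canonical bases}

\para{1.1.}
We follow [U1]. Write $k\in\ZZ$ as $k=a+n(b-1)+nlm$ with $1\le a\le n$ and
$1\le b\le l$. We call $a=a(k)$ the \emph{runner}, $b=b(k)$ the \emph{component} and
$x(k)=a+nm$ the \emph{position} of $k$, and we put $m(k)=m$. On a fixed runner, the
order of the integers $k$ is the lexicographic order of the pairs $(x(k),b(k))$.

Let $\vL$ be the $\QQ(q)$-algebra of finite wedges. It is generated by $u_k$
$(k\in\ZZ)$, and the ordered wedges $u_{k_1}\we\dots\we u_{k_r}$, $k_1>\dots>k_r$,
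form a basis. Its defining relations [U1, Prop.~3.16] have the form
\begin{equation*}\tag{1.1.1}
u_k\we u_{k'}=\theta\,u_{k'}\we u_k+\sum_t c_t\,u_{k'-t}\we u_{k+t}\qquad(k\le k'),
\end{equation*}
with $c_t\in\ZZ[q,q\iv]$. Here $t$ runs over the elements of
$\{0,\gamma,\delta,\gamma+\delta\}+nl\ZZ_{\ge0}$ such that $k<k+t<k'-t$, where
$\gamma,\delta\in[0,nl)$ are the residues modulo $nl$ of $a(k')-a(k)$ and
$n(b(k')-b(k))$. If $b(k)\ne b(k')$, then $\theta=q$ when $a(k)=a(k')$, and $\theta=1$
otherwise. We use the following features of the explicit relations.

\begin{itemize}
\item[(a)] They preserve the multiset of runners, the multiset of components and the
sum of the indices, hence also the sums of the $m(k)$ and of the positions. They do
not produce indices outside $[k,k']$.
\item[(b)] Written in terms of positions, they depend on $b(k),b(k')$ only through
their relative order, and do not depend on $l$ (cf.\ [SW, Remark 3.7]). So for
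$I\subset\{1,\dots,l\}$, the $u_k$ with $b(k)\in I$ generate a copy $\vL_I$ of the
wedge algebra of level $|I|$.
\item[(c)] They are invariant under $k\mapsto k+n$.
\end{itemize}

The bar-involution is the semi-linear map ($\ol q=q\iv$) given on every wedge by
\begin{equation*}\tag{1.1.2}
\ol{u_{k_1}\we\dots\we u_{k_r}}=(-q)^{r'}q^{-r''}\,u_{k_r}\we\dots\we u_{k_1},
\end{equation*}
where $r'$ (resp.\ $r''$) is the number of pairs of factors with the same component
(resp.\ runner) [U1, Prop.~3.23].

\para{1.2.}
For $\la\in\Pi^l$ and $\Bs\in\ZZ^l$ put $X_b=\{s_b+\la^{(b)}_i-i+1\mid i\ge1\}$. An
integer $k$ is a \emph{bead} of $\la$ if $x(k)\in X_{b(k)}$, and a \emph{hole}
otherwise. The vector $|\la,\Bs\rp$ is the ordered semi-infinite wedge of all beads.
Write
\[
\ol{|\la,\Bs\rp}=\sum_{|\mu|=|\la|}A_{\la\mu}\,|\mu,\Bs\rp .
\]
The matrix $A$ can be computed with finite wedges. Given $N$, take a multiple $L\ll0$
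of $nl$, and let $u_\la$ be the ordered wedge of the beads $k>L$. Then
$\ol{u_\la}=\sum A_{\la\mu}u_\mu$ for $|\la|\le N$. The matrix $A$ is unitriangular
[U1, Prop.~4.11], and $\vD^\pm=(\vD^\pm_{\la\mu})$ is the unique matrix over
$\ZZ[q^{\pm1}]$ such that
\begin{equation*}\tag{1.2.1}
\vD^\pm=\ol{\vD^\pm}A,\qquad \vD^\pm\equiv1\bmod q^{\pm1}.
\end{equation*}

We extend $X_j$ and $s_j$ to all $j\in\ZZ$ by $X_{j+l}=X_j-n$ and $s_{j+l}=s_j-n$. The
sequence $X=(X_j)_{j\in\ZZ}$ determines $(\la,\Bs)$, and we also write $|X\rp$,
$\CG^\pm(X)$ and $\vD^\pm_{XY}$. By (c) and (1.1.2), the shift $\pi$ defined by
$(\pi X)_{j+1}=X_j$ preserves $A$ and $\vD^\pm$. In particular these matrices are
unchanged if $n$ is added to every $s_b$.

\para{1.3.}
The node in row $i$ and column $j$ of $\la^{(b)}$ has \emph{content} $y=s_b+j-i$ and
\emph{residue} $y\bmod n$. We compare nodes by the lexicographic order of the pairs
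$(y,b)$. Let $\rho_{y,b}(\la)$ be the number of nodes of $\la$ of residue $y\bmod n$
whose pair is $\ge(y,b)$. Write $\la\trianglerighteq\mu$ if $|\la|=|\mu|$ and
$\rho_{y,b}(\la)\ge\rho_{y,b}(\mu)$ for all $y,b$. Equivalently, some
residue-preserving bijection from the nodes of $\la$ to those of $\mu$ moves every
node weakly down. Triangularity statements of the following kind are well known. We
give a proof in the form we need.

\begin{stmt}{Lemma 1.4}
If $A_{\la\mu}\ne0$ or $\vD^\pm_{\la\mu}\ne0$, then $\la\trianglerighteq\mu$.
\end{stmt}

\begin{proof}
By (1.2.1) it suffices to treat $A$. Fix $y,b$ and put
\[
F(k)=m(k)+\lceil(a(k)-y)/n\rceil+\lfloor(b(k)-b)/l\rfloor .
\]
Up to a constant, $\la^{(c)}$ has $\sharp\{x\in X_c\mid x>y'\}$ nodes of content $y'$.
Hence, up to a constant, $\rho_{y,b}(\la)$ is the sum of $\max(0,F(k))$ over the beads
$k$. We show that no term of (1.1.1) increases this sum.

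The function $F$ is non-decreasing along each component and along each runner, so
$\tau=F(k+t)-F(k)\ge0$. By (a), also $\tau=F(k')-F(k'-t)$. The sum of the first and
third terms of $F$ is non-decreasing in $k$, and the second term takes at most two
consecutive values. So $k+t<k'-t$ gives $F(k)+\tau\le F(k')-\tau+1$. If $\tau>0$, both
new values therefore lie in $[F(k),F(k')]$. Their sum is unchanged, and
$\max(0,\cdot)$ is convex.
\end{proof}

\para{1.5.}
Let $\Om$ be a finite totally ordered set and $v$ a parameter. Let $V_\Om(v)$ be the
$U_v(\Fsl_2)$-module with basis $|E\rp$ $(E\subset\Om)$, where $|E\rp$ has weight
$|\Om|-2|E|$ and
\[
f|E\rp=\sum_{x\notin E}v^{\sum_{y>x}\epsilon(y)}|E\cup\{x\}\rp,\qquad
e|E\rp=\sum_{x\in E}v^{-\sum_{y<x}\epsilon(y)}|E\setminus\{x\}\rp .
\]
Here $\epsilon(y)=-1$ for $y\in E$, and $\epsilon(y)=1$ otherwise. This module is a
tensor power of the vector representation, and the $|E\rp$ form a crystal basis at
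$v=0$ (cf.\ [U1, Th.~2.4]).

Two quantum groups act on $\BF=\bigoplus_{\Bs}\BF_q[\Bs]$ ([U1, Th.~2.1 and 4.2]; see
also [Y, 2.2]). In our notation the actions are as follows.

\begin{enumerate}
\item For the generators $e_i,f_i$ of $U_q(\widehat{\Fsl}_n)$, the space $\BF_q[\Bs]$
is a direct sum of modules $V_\Om(q)$. The vector $|\la,\Bs\rp$ is $|E\rp$, where $\Om$
is the set of addable and removable $i$-nodes of $\la$, and $E$ is the set of removable
ones.
\item Let $l\ge2$ and $p=-q\iv$. For the generators $\dot e_j,\dot f_j$ of
$U_p(\widehat{\Fsl}_l)$, the space $\BF$ is a direct sum of modules $V_\Om(p)$. The
vector $|X\rp$ is $|E\rp$, where $\Om\subset\ZZ$ is the symmetric difference of $X_j$
and $X_{j+1}$, and $E=X_{j+1}\setminus X_j$. Thus $\dot f_j$ moves an element from $X_j$
to $X_{j+1}$, and $|X\rp$ has weight $s_j-s_{j+1}$.
\end{enumerate}

The bar-involution preserves weights and commutes with $f_i$ and $\dot f_j$
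[U1, Prop.~4.12]. It then commutes with $e_i$ and $\dot e_j$ too. Indeed, the
difference between $e$ and its conjugate commutes with $f$ and raises weights by $2$,
so it vanishes on an integrable module.

\section{Product formula for an arbitrary multi-charge}

\para{2.1.}
Fix $\Bs\in\ZZ^l$ and $\Bp=(I_1,\dots,I_g)$ with $g\ge2$. The parts need not be
intervals, and the components of $\la^{[i]}$ are listed in their natural order. Put
$\chi(b)=i$ for $b\in I_i$, and extend $\chi$ to $\ZZ$ with period $l$. Define
\[
P^\pm_{\la\mu}=\prod_{i=1}^g\vD^\pm_{\la^{[i]}\mu^{[i]}},\qquad
A^{\Bp}_{\la\mu}=\prod_{i=1}^gA_{\la^{[i]}\mu^{[i]}},
\]
where the $i$-th factors refer to $\BF_q[\Bs^{[i]}]$. These entries vanish unless
$\ap(\la)=\ap(\mu)$, and $P^\pm$ is determined by $A^{\Bp}$ as in (1.2.1). Given $N$,
write $b\gg c$ if $b<c$ and $s_b-s_c\ge N$, or if $b>c$ and $s_b-s_c\ge N-n$. The
following is our main theorem.

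\begin{stmt}{Theorem 2.2}
For $N\ge n$, the following conditions are equivalent.
\begin{enumerate}
\item $\vD^+_{\la\mu}=P^+_{\la\mu}$ for all $\la,\mu$ of size $N$ with
$\ap(\la)=\ap(\mu)$.
\item $\vD^-_{\la\mu}=P^-_{\la\mu}$ for all $\la,\mu$ of size $N$ with
$\ap(\la)=\ap(\mu)$.
\item The parts can be numbered so that $b\gg c$ whenever $\chi(b)<\chi(c)$.
\end{enumerate}
For every $N\ge1$, condition {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.
\end{stmt}

\para{2.3.}
For $N<n$ the answer takes a different form. Let $R$ be a proper subset of $\ZZ/n\ZZ$.
A \emph{segment} is a maximal interval of integers whose residues lie in $R$. Segments
differing by a multiple of $n$ form a \emph{class}. Write $b\to c$ if, for some
$t\in\ZZ$, the integers $s_b-tn$ and $s_c$ lie in one segment, and either $t>0$, or
$t=0$ and $b>c$. This relation totally orders the components whose charges lie in a
given class. Let $\Gamma_R$ be the directed graph on the set of parts with an arrow
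$I\to I'$ whenever $I\ne I'$ and $b\to c$ for some $b\in I$, $c\in I'$.

\begin{stmt}{Theorem 2.4}
For $1\le N<n$, the following conditions are equivalent.
\begin{enumerate}
\item $\vD^+_{\la\mu}=P^+_{\la\mu}$ for all $\la,\mu$ of size at most $N$ with
$\ap(\la)=\ap(\mu)$.
\item The same holds for both signs.
\item For every set $R$ of $N$ residues, $\Gamma_R$ has no oriented cycle.
\end{enumerate}
\end{stmt}

\para{2.5.}
An \emph{inversion} of $\la$ is a pair consisting of a hole $k$ and a bead $k'>k$ on
the same runner, with $\chi(b(k))<\chi(b(k'))$. The number of inversions is
\begin{equation*}\tag{2.5.1}
\inv(\la)=\sum_{1\le j\le l}\ \sum_{\substack{j'>j\\ \chi(j')>\chi(j)}}
|X_{j'}\setminus X_j| .
\end{equation*}
It is finite, and it depends on the numbering of the parts. We call $\la$
\emph{separated} if $\inv(\la)=0$.

\begin{stmt}{Theorem 2.6}
Let $\Bs$ be arbitrary. Suppose that $\la$ is separated and that $\ap(\la)=\ap(\mu)$.
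\begin{enumerate}
\item We have $\vD^+_{\la\mu}=q^{\inv(\mu)}P^+_{\la\mu}$. In particular,
$\vD^+_{\la\mu}=P^+_{\la\mu}$ if and only if $\mu$ is separated or $P^+_{\la\mu}=0$.
\item If $\mu$ is separated, then also $\vD^-_{\la\mu}=P^-_{\la\mu}$.
\end{enumerate}
\end{stmt}

\rem{2.7.}
Let $n=l=2$. In level one, $\vD^+_{(3)(1^3)}=q$.

Take $\Bs=(4,0)$ and $\Bp=(\{1\},\{2\})$. Both $\la=((3),(3))$ and $\mu=((1^3),(1^3))$
are separated, so $\vD^+_{\la\mu}=q^2$. Here (**) fails. Moreover a node of $\la^{(2)}$
is higher than a node of $\mu^{(1)}$, so no cut separates the two components.

Next take $\Bs=(0,0)$ and $\Bp=(\{2\},\{1\})$. By Theorem 2.2, (*) holds in size $2$
and fails in every larger size. For instance $\la=(\emptyset,(3))$ is separated and
$\mu=(\emptyset,(1^3))$ has one inversion, so $\vD^+_{\la\mu}=q^2$ while
$P^+_{\la\mu}=q$. This agrees with the tables in [U2].

\para{2.8.}
The theorems above rest on the next one, which extends [SW, Prop.~2.13] to all
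multi-charges. Matrices are indexed by the $l$-partitions of a fixed size, and the
tuples $\ap(\la)$ are ordered lexicographically.

\begin{stmt}{Theorem 2.9}
For every $\Bs$ and $\Bp$ there is a factorization $A=UDV$ with
\[
D_{\la\mu}=q^{\inv(\mu)-\inv(\la)}A^{\Bp}_{\la\mu},
\]
where $U_{\la\mu}=\delta_{\la\mu}$ unless $\ap(\la)<\ap(\mu)$, and
$V_{\la\mu}=\delta_{\la\mu}$ unless $\ap(\la)>\ap(\mu)$.
\end{stmt}

Let $\succeq$ be the partial order generated by the pairs with $A_{\la\mu}\ne0$. By
Lemma 1.4, $\la\succeq\mu$ implies $\la\trianglerighteq\mu$.

\begin{stmt}{Corollary 2.10}
Let $\Bs$ be arbitrary. If $\ap$ is constant on the interval
$\{\nu\mid\la\succeq\nu\succeq\mu\}$, then $\vD^\pm_{\la\mu}=P^\pm_{\la\mu}$. In
particular this holds if $\ap$ is constant on
$\{\nu\mid\la\trianglerighteq\nu\trianglerighteq\mu\}$.
\end{stmt}

\para{2.11.}
We need two more statements. The first compares neighbouring multi-charges. Let
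$\s_jX$ be obtained from $X$ by interchanging $X_{j'}$ and $X_{j'+1}$ for all
$j'\equiv j\bmod l$. The second concerns the movement of single nodes. It is close to
known results of Kleshchev type (see [BS2] and the references there).

\begin{stmt}{Proposition 2.12}
For each $j$ there is a linear automorphism $T$ of $\BF$ with the following properties.
\begin{enumerate}
\item $T|X\rp=q^{-|X_{j+1}\setminus X_j|}|\s_jX\rp+\sum_Yc_Y|\s_jY\rp$. Each $Y$ in the
sum has the same multi-charge and size as $X$, and differs from $X$ only in the
components $j,j+1$ modulo $l$. Its partition in component $j+1$ has strictly larger
size than that of $X$.
\item If $X_{j+1}\subset X_j$, then $T\CG^+(X)=\CG^+(\s_jX)$.
\item If $X_{j+1}\subset X_j$ and $Y_{j+1}\subset Y_j$, then
$\vD^-_{XY}=\vD^-_{\s_jX,\s_jY}$.
\end{enumerate}
\end{stmt}

\begin{stmt}{Proposition 2.13}
Let $J$ be a set of residues, no two of which differ by $1$. For each $i\in J$, let
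$\om_i$ be a removable and $\om_i'<\om_i$ an addable $i$-node of $\la$, with exactly
$k_i-1$ addable or removable $i$-nodes strictly between them. Let $\mu$ be obtained
from $\la$ by removing all $\om_i$ and adding all $\om_i'$.
\begin{enumerate}
\item $\vD^+_{\la\mu}$ is non-zero, of degree $\sum_ik_i$.
\item If $J=\{i\}$ and $k_i=1$, then $\vD^\pm_{\la\mu}=\pm q^{\pm1}$.
\item Let $J=\{i\}$ and $k_i\ge2$. If the highest of the $k_i-1$ intermediate nodes is
addable, or the lowest is removable, then $\vD^-_{\la\mu}=0$.
\end{enumerate}
\end{stmt}

Theorem 2.9 and Corollary 2.10 are proved in 3.4 and 3.5, and the two propositions in
4.3 and 4.4. We assume them for the rest of this section.

\para{2.14.}
We prove Theorem 2.6. Let $N=|\la|$, and define the \emph{height} of $\nu$ as
$\hgt(\nu)=\sum_ii|\nu^{[i]}|$. Take $M\gg0$ and put $t_b=s_b-nM\chi(b)$. For the
multi-charge $\Bt=(t_b)$ and size $N$, every node in $I_i$ is higher than every node in
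$I_{i'}$ when $i<i'$. Hence
\begin{equation*}\tag{2.14.1}
\nu\trianglerighteq\nu'\ \Longrightarrow\ \hgt(\nu)\le\hgt(\nu'),
\text{ with equality only if }\ap(\nu)=\ap(\nu').
\end{equation*}
By 1.2, $P^\pm$ is the same for $\Bt$ as for $\Bs$. So Lemma 1.4 and Corollary 2.10 give
\begin{equation*}\tag{2.14.2}
\CG^\pm(\la,\Bt)=\sum_\nu P^\pm_{\la\nu}|\nu,\Bt\rp+(\text{terms of height }>\hgt(\la)).
\end{equation*}

The map $w(j)=j-lM\chi(j)$ belongs to the extended affine symmetric group. Acting by
$(wX)_{w(j)}=X_j$, it takes the sequence of $(\nu,\Bs)$ to that of $(\nu,\Bt)$. Choose
a reduced expression $w=\pi^d\s_{j_r}\cdots\s_{j_1}$. The successive reflections
interchange the pairs of sets $(X_j,X_{j'})$ with $j<j'$ and $w(j)>w(j')$, each pair
exactly once up to translation by $l$. All these pairs satisfy $\chi(j)<\chi(j')$. Any
other pair with $j<j'$ and $\chi(j)<\chi(j')$ has $j'-j>lM$, so it contributes nothing
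to (2.5.1) in size $N$.

Let $\Phi:\BF_q[\Bs]\to\BF_q[\Bt]$ be the composite of the corresponding operators $T$,
followed by $\pi^d$. At each step, the non-leading terms in Proposition 2.12(i) move
nodes from one part to a later part. Therefore
\[
\Phi|\nu,\Bs\rp=q^{-\inv(\nu)}|\nu,\Bt\rp+(\text{terms of height }>\hgt(\nu))
\]
for $|\nu|=N$. Since $\la$ is separated, Proposition 2.12(ii) applies to it at every
step, and $\Phi\CG^+(\la,\Bs)=\CG^+(\la,\Bt)$. Applying $\Phi\iv$ to (2.14.2) gives (i).
If $\mu$ is separated too, Proposition 2.12(iii) applies at every step. Then
$\vD^-_{\la\mu}$ is the same for $\Bs$ and $\Bt$, and (2.14.2) gives (ii). \qed

\medskip
The counterexamples will come from the next lemma.

\begin{stmt}{Lemma 2.15}
Suppose that $\ka\in\Pi^l$ has at least two addable $i$-nodes. Suppose also that it has
addable or removable $i$-nodes $\om>\om''>\om'$, with $\om,\om'$ in one part and $\om''$
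in another. Then {\rm(*)} fails, with each sign, for some pair of size $|\ka|+1$.
\end{stmt}

\begin{proof}
Let $\Om$ be the set of addable and removable $i$-nodes of $\ka$, and let $r-1$ be the
number of removable ones. Then $0<r<|\Om|$. We may choose $\om,\om'$ so that no element
of $\Om$ between them lies in their part. Choose $E\subset\Om$ of cardinality $r$ with
$\om\in E$ and $\om'\notin E$. Unless $E=\Om\setminus\{\om'\}$, we may and do require
that the element just below $\om$ is not in $E$.

Let $\la$ and $\mu$ correspond to $E$ and $(E\setminus\{\om\})\cup\{\om'\}$ as in
1.5(i). They have size $|\ka|+1$, and $\ap(\la)=\ap(\mu)$. Proposition 2.13(ii), applied
to the part containing $\om$, gives $P^\pm_{\la\mu}=\pm q^{\pm1}$. In level $l$, the same
proposition gives $\deg\vD^+_{\la\mu}\ge2$ and $\vD^-_{\la\mu}=0$.
\end{proof}

\para{2.16.}
We prove Theorem 2.2. Note first that
\begin{equation*}\tag{2.16.1}
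b\gg c,\quad y\equiv y'\bmod n,\quad y-y'>s_b-s_c-N\quad\Longrightarrow\quad(y,b)>(y',c).
\end{equation*}
Indeed $y-y'>0$ if $b<c$. If $b>c$, then $y-y'>-n$, so $y-y'\ge0$.

Assume (iii), and let $|\la|=N$. The holes in component $b$ have positions
$>s_b-|\la^{(b)}|$, and the beads in component $c$ have positions $\le s_c+|\la^{(c)}|$.
By (2.16.1), $\la$ is separated. So Theorem 2.6 gives (i) and (ii), for any $N$.

Now assume that $N\ge n$ and that (iii) fails. For $M\ge|d|$ we define a partition
$\eta(M,d)$ of $M$, to be placed in a component $b$. It is $(d,1^{M-d})$ if $d>0$, and
the conjugate of $\eta(M,-d)$ if $d<0$. For $d=0$ it is $\emptyset$, $(1)$ or
$(2,1^{M-2})$ according as $M=0$, $M=1$ or $M\ge3$. It is not defined for $(M,d)=(2,0)$.
It has an addable node of content $s_b+d$, except for $(M,d)=(1,0)$, when this node is
removable. Below, the components of $\ka$ that are not mentioned are empty.

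\smallskip
\emph{Case 1: some $b<c$ in different parts satisfy neither $b\gg c$ nor $c\gg b$.}
Then $n-N<s_b-s_c<N$. So there is $t\in[1,n-1]$ such that $d=s_c+t-s_b$ satisfies
$|d|\le N-n$. Put
\[
\ka^{(c)}=(t,1^{n-1-t}),\qquad\ka^{(b)}=\eta(N-n,d).
\]
Then $|\ka|=N-1$. With $y=s_c+t$, the partition $\ka^{(c)}$ has addable nodes of
contents $y$ and $y-n$. Since $(y,c)>(y,b)>(y-n,c)$, Lemma 2.15 shows that (i) and (ii)
fail.

The value $(N-n,d)=(2,0)$ can be avoided by changing $t$ by $1$, unless $n=2$. In that
case $N=4$ and $s_b=s_c+1$. We then apply the lemma to $\ka^{(c)}=(3)$, whose addable
nodes include $(s_c+3,c)>(s_c+1,b)>(s_c-1,c)$.

\smallskip
\emph{Case 2: any two components in different parts are comparable under $\gg$.}
The relation $b\gg c$ implies $(s_b,b)>(s_c,c)$. As (iii) fails, some part is not an
interval for this total order. So there are $b\gg c\gg b'$ with $b,b'$ in one part and
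$c$ in another. If $|\ka|=N-1$, then by (2.16.1) the addable and removable $i$-nodes in
these three components occur in the order $b,c,b'$ from top to bottom. By Lemma 2.15, it
suffices to find $\ka$ of size $N-1$ with such an $i$-node in each of the three
components, at least two of the three nodes being addable.

Represent $s_b,s_c,s_{b'}$ modulo $n$ by integers in $[0,n-1]$, and let $i$ be their
median. Their distances from $i$ are $0$ and some $d_1\ge d_2$, with
$d_1+d_2\le n-1\le N-1$. If $d_1>0$, place $\emptyset$, $\eta(N-1-d_2,\pm d_1)$ and
$\eta(d_2,\pm d_2)$ in the corresponding components, choosing the signs so as to reach
the residue $i$. If $d_1=0$ and $N\ne3$, take $\ka^{(b)}=\eta(N-1,0)$. If $d_1=0$ and
$N=3$, take $\ka^{(b)}=(2)$ when $n=2$, and put both nodes in a fourth component when
$l\ge4$.

There remains the case $n=N=l=3$ with all charges congruent to $i$. For a partition
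$\nu$, let $\nu_0,\nu_1,\nu_2$ denote $\nu$ placed in component $b,c,b'$ respectively.
By 1.5(i),
\[
f_{i+2}f_{i+1}f_i|\emptyset,\Bs\rp
=\sum_{t=0}^2q^t\bigl(|(3)_t,\Bs\rp+q\,|(2,1)_t,\Bs\rp\bigr).
\]
This vector is bar-invariant, so it equals $\CG^+((3)_0,\Bs)$. For $\la=(3)_0$ and
$\mu=(3)_2$ we get $\vD^+_{\la\mu}=q^2$. The same computation in level two gives
$P^+_{\la\mu}=q$, so (i) fails.

For (ii) we use parity. By [U1, Th.~3.26], the $\vD^-_{\nu\nu'}$ are parabolic
Kazhdan--Lusztig polynomials. So there are signs $\epsilon_\nu$ with
$\vD^-_{\nu\nu'}(-q)=\epsilon_\nu\epsilon_{\nu'}\vD^-_{\nu\nu'}(q)$. By (1.2.1), the
matrices $A$ and $\vD^+$ have the same property with the same signs. The same is true
of $P^\pm$, with another family of signs. Since $P^+_{\la\mu}\ne0$, (1.2.1) yields a
chain from $\la$ to $\mu$ on which all consecutive entries of $P^-$ are non-zero. The
product of these entries is odd, like $P^+_{\la\mu}$. The product of the corresponding
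entries of $\vD^-$ is even, like $\vD^+_{\la\mu}$. Hence (ii) fails. \qed

\para{2.17.}
We prove Theorem 2.4. Let $R$ be a set of $N$ residues. Consider two nodes of equal
residue in components $b\ne c$, whose contents lie in the segments of $s_b$ and $s_c$
respectively. By the definition in 2.3, the first is the higher one exactly when
$b\to c$.

Assume (iii), and let $|\la|\le N$. Choose $R$ containing the residues of all nodes of
$\la$, and number the parts so that the arrows of $\Gamma_R$ increase the number. If
$\la\trianglerighteq\nu$, then $\nu$ has the same residues as $\la$, so the contents of
$\nu^{(b)}$ lie in the segment of $s_b$. Hence (2.14.1) holds for the $l$-partitions
below $\la$, and Corollary 2.10 gives (ii). Clearly (ii) implies (i).

Now suppose that some $\Gamma_R$ has an oriented cycle. Assume first that $b\to c\to b'$
for some $b,b'$ in one part and $c$ in another. Translate the three charges by multiples
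of $n$ into one segment, and let $i$ be the residue of their median. Place a row in the
component with the smallest translated charge and a column in the one with the largest,
so that all three components have an addable $i$-node. This takes at most $N-1$ nodes,
and Lemma 2.15 shows that (i) fails.

Otherwise, each class of segments totally orders the parts having a charge in it. If
$I\to I'$ and $K\to K'$ are arrows arising from one class, then $I\to K'$ or $K\to I'$
is therefore an arrow. Hence the arrows of a shortest cycle come from relations
$b_t\to c_t$ $(1\le t\le r)$ in distinct classes. For each $t$, translate $s_{b_t}$ and
$s_{c_t}$ into one segment, and let $i_t$ be the residue of the larger. In the component
with the smaller one, place a row whose length is their difference. The resulting $\ka$
has addable $i_t$-nodes in $b_t$ and $c_t$, and contains no $i_t$-node. No two of the
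$i_t$ differ by $1$.

Add the $i_t$-nodes in the components $b_t$ to get $\la$, and in the components $c_t$ to
get $\mu$. Their size is at most $|R|=N$, and $\ap(\la)=\ap(\mu)$ because the arrows form
a cycle. Proposition 2.13(i) gives $\vD^+_{\la\mu}\ne0$. The unique $i_1$-nodes of $\la$
and $\mu$ lie in different parts, so $P^+_{\la\mu}=0$ by Lemma 1.4. Thus (i) fails. \qed

\rem{2.18.}
Theorems 2.2 and 2.4 settle when (*) holds for all pairs up to a given size. For a
single pair, Theorem 2.6(i) is an exact criterion for the sign $+$ when $\la$ is
separated. For other pairs we have only the sufficient conditions of Theorem 2.6(ii) and
Corollary 2.10. We do not know an exact criterion for an arbitrary single pair.

\section{Factorization of the bar-involution}

\para{3.1.}
In this section we prove Theorem 2.9 and Corollary 2.10. We begin with two lemmas on
reordering wedges by components. The first is a variant of [SW, Lemma 3.9].

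\begin{stmt}{Lemma 3.2}
Let $k<k'$ and $b(k)\ne b(k')$. Then
\[
u_{k'}\we u_k=q^{-\delta_{a(k),a(k')}}\,u_k\we u_{k'}+\sum_{h,h'}c_{hh'}\,u_h\we u_{h'},
\]
where $h,h'$ lie strictly between $k$ and $k'$, with $b(h)=b(k)$ and $b(h')=b(k')$.
\end{stmt}

\begin{proof}
Solve (1.1.1) for $u_{k'}\we u_k$. A term $u_{k'-t}\we u_{k+t}$ has the required form if
$b(k'-t)=b(k)$. Otherwise $b(k'-t)=b(k')$ and $b(k+t)=b(k)$, and we rewrite the term by
induction on $k'-k$.
\end{proof}

\begin{stmt}{Lemma 3.3}
Let $\{1,\dots,l\}=I\sqcup J$, and let $u=u_{k_1}\we\dots\we u_{k_r}$ be ordered. Let
$u^I\in\vL_I$ and $u^J\in\vL_J$ be the ordered wedges formed by its factors with
components in $I$ and $J$. Let $c$ be the number of pairs $k<k'$ of its indices on a
common runner with $b(k)\in I$ and $b(k')\in J$. Then $u-q^{-c}u^I\we u^J$ is a linear
combination of products $w^I\we w^J$ of ordered wedges $w^I\in\vL_I$, $w^J\in\vL_J$,
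such that all indices are $\ge k_r$ and the sum of the positions in $w^I$ is larger than
in $u^I$.
\end{stmt}

\begin{proof}
We use induction on $r$, and multiply the expansion of $u$ on the right by $u_k$ with
$k<k_r$. If $b(k)\in J$, there is nothing to do.

Let $b(k)\in I$. In each term $w^I\we w^J\we u_k$, including the leading one, move the
last factor to the left through $w^J$. By Lemma 3.2, after passing a factor $u_{k'}$ the
moving factor has index smaller than $k'$. Since $w^J$ is ordered, the lemma applies
again to the next factor. We obtain
\[
w^J\we u_k=q^{-c_0}\,u_k\we w^J+\sum c_{h,w}\,u_h\we w,
\]
where $c_0$ is the number of factors of $w^J$ on the runner of $k$. In the sum, $h>k$
lies in the component of $k$, so $x(h)>x(k)$, and $w\in\vL_J$ is a wedge with indices
$>k$. Finally express $w^I\we u_h$ and $w$ in terms of ordered wedges. By 1.1(a), this
preserves the sums of positions and the lower bound $k$ on the indices.
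\end{proof}

\para{3.4.}
We prove Theorem 2.9, first for $g=2$. Fix the size $N$ and the cut-off $L$ of 1.2. By
1.1(b), the sub-wedges of $u_\la$ in $\vL_{I_1}$ and $\vL_{I_2}$ are $u_{\la^{[1]}}$ and
$u_{\la^{[2]}}$. Let $c(\la)$ and $c'(\la)$ be the numbers attached to $u_\la$ in
Lemma 3.3 for $(I,J)=(I_1,I_2)$ and $(I_2,I_1)$ respectively. That lemma and 1.1(a) give
\[
u_\la=\sum_\mu B_{\la\mu}\,u_{\mu^{[1]}}\we u_{\mu^{[2]}}
=\sum_\mu B'_{\la\mu}\,u_{\mu^{[2]}}\we u_{\mu^{[1]}},
\]
with $\mu$ of size $N$. Moreover $B=\ol U\diag(q^{-c})$ and $B'=V\iv\diag(q^{-c'})$ for
matrices $U,V$ of the shape stated in the theorem. By (1.1.2),
\[
\ol{u_{\mu^{[1]}}\we u_{\mu^{[2]}}}
=q^{-c(\mu)-c'(\mu)}\,\ol{u_{\mu^{[2]}}}\we\ol{u_{\mu^{[1]}}}
=q^{-c(\mu)-c'(\mu)}\sum_\nu A^{\Bp}_{\mu\nu}\,u_{\nu^{[2]}}\we u_{\nu^{[1]}} .
\]
The products $u_{\nu^{[2]}}\we u_{\nu^{[1]}}$ are linearly independent, as $B'$ is
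invertible. Hence $AB'=\ol B\diag(q^{-c-c'})A^{\Bp}$, that is,
\begin{equation*}\tag{3.4.1}
A=U\diag(q^{-c'})\,A^{\Bp}\diag(q^{c'})\,V .
\end{equation*}

It remains to identify the exponents. Suppose that $A^{\Bp}_{\la\mu}\ne0$. By 1.1(a), the
wedges $u_{\la^{[i]}}$ and $u_{\mu^{[i]}}$ have the same multiset of runners, the same
multiset of components and the same sum of the $m(k)$. The number $c+c'$ depends only on
the two multisets of runners, so it takes the same value at $\la$ and $\mu$. Next,
$c+\inv$ counts the pairs $L<k<k'$ on a common runner in which $k'$ is a bead in $I_2$
and $k$ is any integer in $I_1$. So it equals
\[
\sum_{k'}\Bigl(|I_1|\bigl(m(k')-L/nl\bigr)+\sharp\{b\in I_1\mid b<b(k')\}\Bigr),
\]
summed over the beads $k'>L$ in $I_2$. This too takes the same value at $\la$ and $\mu$.
Therefore $c'(\mu)-c'(\la)=\inv(\mu)-\inv(\la)$, and (3.4.1) is the theorem for $g=2$.

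For $g>2$, apply this to $(I_1,J)$ with $J=I_2\cup\dots\cup I_g$, and factor the matrix
of $J$ by induction. The number $\inv$ is the sum of the numbers of inversions for
$(I_1,J)$ and for $(I_2,\dots,I_g)$. Conjugation by a diagonal matrix preserves the
shapes of $U$ and $V$. The theorem follows. \qed

\medskip
Let $\inv'$ count inversions for the reversed numbering of the parts. For $g=2$, the
number $c'+\inv'$ is also the same at $\la$ and $\mu$, by symmetry. Summing over all
pairs of parts, we obtain for every $g$
\begin{equation*}\tag{3.4.2}
A^{\Bp}_{\la\mu}\ne0\quad\Longrightarrow\quad
\inv'(\mu)-\inv'(\la)=\inv(\la)-\inv(\mu).
\end{equation*}

\para{3.5.}
We prove Corollary 2.10. Let $\mathcal A$ be the algebra of matrices whose $(\nu,\nu')$
entry vanishes unless $\nu\succeq\nu'$. It contains $A$, the diagonal matrices, and the
inverses of its invertible elements. Divide matrices into blocks by decreasing $\ap$,
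writing $1$ for the first block and $*$ for the union of the others. In $A=UDV$ we have
\[
D_{11}=A_{11},\qquad U_{*1}=A_{*1}A_{11}\iv,\qquad V_{1*}=A_{11}\iv A_{1*},
\]
and $U_{**}D_{**}V_{**}=A_{**}-A_{*1}A_{11}\iv A_{1*}$. By induction on the number of
blocks, $U,D,V\in\mathcal A$. Hence $A^{\Bp}\in\mathcal A$, and then
$\vD^\pm,P^\pm\in\mathcal A$ by the recursion (1.2.1). This settles the case
$\la\not\succeq\mu$.

Let $S$ be the interval between $\la$ and $\mu$. Restriction to $S\times S$ is an algebra
homomorphism on $\mathcal A$. It sends $U$ and $V$ to $1$, since $\ap$ is constant on
$S$. So for $\nu,\nu'\in S$,
\[
A_{\nu\nu'}=q^{\inv(\nu')-\inv(\nu)}A^{\Bp}_{\nu\nu'} .
\]
The same argument for the reversed numbering gives this equation with the opposite
exponent, by (3.4.2). Hence the exponent is zero whenever $A^{\Bp}_{\nu\nu'}\ne0$, and
$A=A^{\Bp}$ on $S$. The restrictions of $\vD^\pm$ and $P^\pm$ to $S$ thus solve the same
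system (1.2.1), so they are equal. \qed

\section{Reflection operators}

\para{4.1.}
In this section we prove Propositions 2.12 and 2.13. Both follow from a computation in
$V_\Om(v)$, where we identify $\Om$ with $\{1,\dots,m\}$. For $\ve=\pm1$, define
$T_\ve$ on the weight space of weight $h$ by
\[
T_\ve=\sum_{a\ge\max(0,-h)}(-v^\ve)^a\,f^{(h+a)}e^{(a)} .
\]
Up to normalization these are Lusztig's symmetries [Lu, Ch.~5], in the form familiar
from [CR]. Put $\s|E\rp=|\Om\setminus E\rp$ and $S_\ve=\s T_\ve$. For subsets $E,E'$ of
equal cardinality put
\[
\|E\|=\sum_{x\in E}x,\qquad
d(z)=\sharp\{y\in E'\mid y<z\}-\sharp\{y\in E\mid y<z\}.
\]
Write $E\ge E'$ if $d(z)\ge0$ for all $z$. Complementation reverses this order.

\begin{stmt}{Lemma 4.2}
The coefficient of $|E'\rp$ in $S_\ve|E\rp$ is
\[
(-v^\ve)^{|E|}\,v^{\|E'\|-\|E\|}\prod_{z\in E\setminus E'}\bigl(1-v^{2d(z)-1-\ve}\bigr).
\]
It vanishes unless $E'\ge E$ when $\ve=1$, and unless $E'\le E$ when $\ve=-1$.
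\end{stmt}

\begin{proof}
Put $F=\Om\setminus E'$. The coefficient is a sum over the subsets
$Z\subset E\cap F=E\setminus E'$, where $e^{(a)}$ takes $E$ to $Z$ and $f^{(h+a)}$ takes
$Z$ to $F$. By 1.5, the term of $Z$ is $(-v^\ve)^{|E|-|Z|}v^{\phi(Z)}$ with
\begin{align*}
\phi(Z)={}&-\sum_{x\in E\setminus Z}
\bigl(\sharp\{y<x\mid y\notin E\}-\sharp\{y<x\mid y\in Z\}\bigr)\\
&+\sum_{x\in F\setminus Z}
\bigl(\sharp\{y>x\mid y\notin F\}-\sharp\{y>x\mid y\in Z\}\bigr).
\end{align*}
We have $\phi(\emptyset)=\|E'\|-\|E\|$. The contributions of pairs of elements of $Z$ to
the two sums cancel. Each $z\in Z$ then contributes
\[
\sharp\{y<z\mid y\notin E\}-\sharp\{y<z\mid y\notin E'\}
+\sharp\{y>z\mid y\in E\}-\sharp\{y>z\mid y\in E'\},
\]
which equals $2d(z)-1$. Summing over $Z$ gives the formula.

As $z$ runs from $1$ to $m+1$, the function $d$ starts and ends at $0$ and changes by at
most $1$ at each step. It decreases exactly after the elements of $E\setminus E'$. If the
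product is non-zero, then $d$ never steps from $1$ to $0$ when $\ve=1$, and never from
$0$ to $-1$ when $\ve=-1$. So $d\le0$ in the first case and $d\ge0$ in the second.
\end{proof}

\para{4.3.}
We prove Proposition 2.12. Use the action 1.5(ii), with $v=p$, $e=\dot e_j$ and
$f=\dot f_j$, and let $T=T_1$. Here $\s|X\rp=|\s_jX\rp$ and $-p=q\iv$. Replacing $E$ by
$E'>E$ increases the size of the partition in component $j+1$, and decreases that in
component $j$ by the same amount. So Lemma 4.2 gives (i) and the invertibility of $T$.

Let $(\ ,\ )$ be the bilinear form for which the standard basis is orthonormal. By 1.5,
$(fu,u')=p^{h-1}(u,eu')$ when $u$ has weight $h$. So the projections $\pr_H$ onto the
isotypic components of highest weight $H$ are orthogonal. If $ew=0$, $w$ has weight $H$
and $y=f^{(r)}w$, then
\begin{equation*}\tag{4.3.1}
(y,y)=p^{r(H-r)}\qbin{H}{r}_p(w,w),\qquad e^{(r)}y=\qbin{H}{r}_pw .
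\end{equation*}
The \emph{order} of a vector $u$ at $q=0$ (or at $p=0$) is the least order of vanishing
of its coordinates. It is half the order of $(u,u)$, and the leading coefficient of
$(u,u)$ is positive. Hence orthogonal projections do not decrease the order.

Assume that $X_{j+1}\subset X_j$. Then $|X\rp$ has weight $h\ge0$, it is killed by $e$,
and $f^{(h)}|X\rp=|\s_jX\rp$.

\smallskip
For (ii), put $G=\CG^+(X)$, and let $r$ be maximal with $e^{(r)}G\ne0$. Suppose that
$r>0$, and put $H=h+2r$. Then $y=\pr_HG=\pr_H(G-|X\rp)$ has positive order at $q=0$, and
$e^{(r)}G=e^{(r)}y$. By (4.3.1),
\[
(e^{(r)}y,e^{(r)}y)=p^{-r(H-r)}\qbin{H}{r}_p(y,y),
\]
and the scalar factor takes the value $1$ at $q=0$. So $e^{(r)}G$ is a bar-invariant
vector with coordinates in $q\ZZ[q]$. Such a vector is zero, which is a contradiction.

Thus $eG=0$ and $TG=f^{(h)}G$. This vector is bar-invariant. By (4.3.1) with $r=H=h$, the
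vector $f^{(h)}(G-|X\rp)$ has positive order at $q=0$. Hence $TG=\CG^+(\s_jX)$.

\smallskip
For (iii), we may assume that $X$ and $Y$ have the same multi-charge. The space $\BF$ is
a direct sum of finite-dimensional bar-stable submodules spanned by standard basis
vectors. They are obtained by fixing $s_j+s_{j+1}$, the other charges, and
$|\la|+(s_j^2+s_{j+1}^2)/2$. The $\CG^-(Z)$ are bar-invariant and congruent modulo $p$ to
the crystal basis of 1.5. So they make each of these submodules a based module in the
sense of [Lu, 27.1.2], with Lusztig's parameter equal to $p\iv$. By [Lu, Prop.~27.1.8],
the sum of the isotypic components of highest weight $>h$ is spanned by a subset of the
$\CG^-(Z)$. In weight $-h$, this sum is the kernel of $\pr_h$. The $\CG^-(Z)$ are
orthonormal modulo $p$. Hence each remaining $\CG^-(Z)$ of weight $-h$ satisfies
$\pr_h\CG^-(Z)\equiv|Z\rp$ at $p=0$.

Put $G=\CG^-(X)$, $G'=\CG^-(\s_jX)$ and $z=f^{(h)}G-G'=\sum c_Z\CG^-(Z)$. The $c_Z$ are
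bar-invariant Laurent polynomials. By (4.3.1), the vector
\[
\pr_hz=f^{(h)}\pr_h(G-|X\rp)-\pr_h(G'-|\s_jX\rp)
\]
has positive order at $p=0$. So for each remaining $Z$ we have $c_Z\in p\ZZ[p]$, whence
$c_Z=0$. This shows that $\pr_hG'=f^{(h)}\pr_hG$. Now $|Y\rp$ and
$|\s_jY\rp=f^{(h)}|Y\rp$ are fixed by $\pr_h$, and $f^{(h)}$ is an isometry on the
highest weight vectors of weight $h$. Therefore
\[
\vD^-_{\s_jX,\s_jY}=(\pr_hG',f^{(h)}|Y\rp)=(\pr_hG,|Y\rp)=\vD^-_{XY}.\qquad\qed
\]

\para{4.4.}
We prove Proposition 2.13. Let $C$ be the set of $l$-partitions which have the same nodes
as $\la$ in all residues outside $J$. The neighbours of a node with residue in $J$ have
residues outside $J$. So the span $V_C$ of $C$ is $\bigotimes_{i\in J}V_{\Om_i}(q)$,
where $\Om_i$ is the set of addable and removable $i$-nodes of $\la$. We write the
elements of $C$ as tuples $E=(E_i)$, and extend $\le$, $|E|$, $\|E\|$, $\s$, $T_\ve$ and
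$S_\ve$ factor by factor.

If $\nu\trianglerighteq\nu''\trianglerighteq\nu'$ with $\nu,\nu'\in C$, then the three
have the same numbers $\rho_{y,b}$ for all $y$ with residue outside $J$. Hence
$\nu''\in C$. Let $\psi$ be the bar-involution followed by the coordinate projection onto
$V_C$. By Lemma 1.4, $\psi$ is an involution of $V_C$, unitriangular for $\le$. For
$\nu\in C$, the projection of $\CG^\pm(\nu,\Bs)$ is the unique $\psi$-invariant vector
congruent to $|\nu,\Bs\rp$ modulo $q^{\pm1}$.

The map $\psi$ commutes with $e_i$ and $f_i$ for $i\in J$. So $\psi T_1=T_{-1}\psi$, that
is,
\[
(\s\psi\s)\,S_1=S_{-1}\,\psi .
\]
By Lemma 4.2, the left side takes $|E\rp$ into the span of the $|E'\rp$ with $E'\ge E$,
and the right side into the span of those with $E'\le E$. Hence
$S_{-1}\psi|E\rp=(-q)^{-|E|}|E\rp$. Let $\beta$ be the semi-linear map fixing each
$|E\rp$. Since $\psi=\psi\iv$, on the weight space of $|E\rp$ we get
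\begin{equation*}\tag{4.4.1}
\psi=\beta\circ(-q)^{|E|}\s T_{-1},\qquad
A_{EE'}=q^{\|E\|-\|E'\|}\prod_{z\in E\setminus E'}\bigl(1-q^{-2d(z)}\bigr).
\end{equation*}
This identifies the projected bases with the canonical and dual canonical bases of a
tensor power studied in [FK]. We derive the facts we need directly.

By (4.4.1), $A_{\la\mu}=\prod_iq^{k_i}(1-q^{-2})$ has degree $k=\sum k_i$, while
$\deg A_{\nu\mu}\le k$ for every $\nu$ between $\la$ and $\mu$. In
\[
\vD^+_{\la\mu}=A_{\la\mu}+\sum_{\nu\ne\la}\ol{\vD^+_{\la\nu}}\,A_{\nu\mu},
\]
the factors $\ol{\vD^+_{\la\nu}}$ have negative degree. This proves (i). In the situation
of (ii), nothing lies strictly between $\la$ and $\mu$. So
$\vD^\pm_{\la\mu}-\ol{\vD^\pm_{\la\mu}}=q-q\iv$, which proves (ii).

For (iii), let $t,t+1$ be adjacent elements of $\Om_i$, and let $W$ be the span of the
vectors
\[
w_Z=|Z\cup\{t+1\}\rp-q\iv|Z\cup\{t\}\rp\qquad(Z\subset\Om_i\setminus\{t,t+1\}).
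\]
By 1.5, $W$ is stable under $e_i$ and $f_i$, hence under $T_{-1}$. It is also stable
under $\beta\s$, which takes $w_Z$ to $-qw_{Z'}$, where $Z'$ is the complement of $Z$ in
$\Om_i\setminus\{t,t+1\}$. By (4.4.1), $\psi$ preserves $W$, and it is unitriangular in
the basis $w_Z$. So $W$ contains a $\psi$-invariant vector in
$w_Z+\sum_{Z''}q\iv\ZZ[q\iv]\,w_{Z''}$. By uniqueness, this vector is the projection of
the element $\CG^-$ indexed by $Z\cup\{t+1\}$.

Consequently $\vD^-_{EE'}=0$ whenever $t+1\in E$, $t\notin E$, and $E'$ contains both or
neither of $t,t+1$. If the highest intermediate node is addable, apply this with
$t+1=\om_i$. If the lowest is removable, apply it with $t=\om_i'$. This proves (iii).
\qed

\end{document}
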